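\documentclass[letterpaper]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Xhat}{\widehat{X}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MST}{\mathrm{MST}}

\title{Short Proofs for Approximation Algorithms with Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Antoniadis, Eli\'a\v{s}, Polak, and Venzin showed that any approximation algorithm for a minimum-weight selection problem can exploit a predicted solution with no asymptotic loss in running time. We derive their theorem from a one-line inequality in the style of the local ratio technique. The same inequality covers maximization problems and replaces most of their analysis of Steiner Tree, where we need no auxiliary spanning tree, matroid bijection, or case distinction, and obtain a slightly better bound. We also prove both of their matching lower bounds with one short reduction on unweighted graphs.
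\end{abstract}

\section{Introduction}

For many optimization problems, the approximation ratio of a fast classic algorithm is hard to beat in the worst case. When similar instances are solved repeatedly, however, one can often guess much of an optimal solution in advance. Such a guess may be infeasible and may contain expensive mistakes, so an algorithm using it needs a guarantee in terms of its error.

\citet{AEPV} gave a general way to obtain such guarantees: make the predicted items cheaper, and then run the classic algorithm. Their main theorem analyzes this method when the predicted items are made free. They extend it to maximization problems, refine it for Steiner Tree, and show that it cannot be improved in general. Each of these results has its own argument in their paper.

\subsection{Our contribution}

We give a simpler proof of the main theorem, and of the theorems that accompany it, all at full strength. The algorithms are those of \citet{AEPV}, and so is the following class of problems.

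\begin{definition}[Selection problem]
An instance consists of items $[n]=\{1,\dots,n\}$, an implicitly given family $\Xc\subseteq 2^{[n]}$ of feasible sets, and arbitrary weights $w\colon[n]\to\mathbb{R}_{\geqslant0}$. The objective $w(X)=\sum_{i\in X}w(i)$ is to be minimized, or maximized, over $X\in\Xc$.
\end{definition}

Our approach is to \emph{split the weights instead of the solution}. We write $w=u+d$, where $u$ is the weight shown to the classic algorithm and $d$ is the discount. The difference in weight between the output and any other solution is then the sum of two differences. The classic algorithm controls the one in $u$. The one in $d$ is at most the discount on the false positives that were actually selected.

\subsection{Our results in more detail}

Theorem numbers and comparisons concerning \citet{AEPV} refer to the arXiv version of November 2024.

\paragraph{Approximation ratio.}
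For $\rho\geqslant1$, a $\rho$-approximation algorithm for a minimization problem returns $X\in\Xc$ with $w(X)\leqslant\rho\,w(X')$ for all $X'\in\Xc$. We write $\OPT$ for the optimal value. Algorithms are assumed to read their input, so they take time $\Omega(n)$.

\paragraph{Prediction and prediction error.}
A prediction is any set $\Xhat\subseteq[n]$, feasible or not. Its error relative to a solution $X'$ is the pair
\[
\eta^+=w(\Xhat\setminus X'),\qquad \eta^-=w(X'\setminus\Xhat),
\]
which records the weights of the false positives and of the false negatives.

\paragraph{Minimization and maximization problems.}
Sections~\ref{sec:min} and~\ref{sec:max} prove their Theorems~2 and~4. The original proof for minimization splits the output along $\Xhat$, passes through a chain of estimates, and finishes by evaluating $w(\Xhat\cup X')$ in two ways. A second computation handles maximization. We use a single line, in which each error term bounds one summand, and we get maximization by taking complements. The original proofs of these two theorems are already short, so the saving here is modest. It becomes substantial for Steiner Tree, where the same line applies unchanged.

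\paragraph{Refined algorithm for Steiner Tree.}
Section~\ref{sec:steiner} proves their Theorem~7, the most involved of their upper bounds. The original analysis introduces a third weight function, depending on $X'$, with its own metric and minimum spanning tree. It invokes a matroid exchange bijection twice, and it examines the purchased paths one at a time, with two cases for each. We replace all of this by one comparison of two spanning trees. The term $\eta^+$ in the bound improves to $(1-1/\alpha)\eta^+$, where $\alpha$ is the algorithm's parameter. Their Theorem~10, on choosing $\alpha$, then follows by monotonicity.

\paragraph{Lower bounds.}
Section~\ref{sec:lower} proves their Theorems~13 and~14 together. Each original proof builds a weighted instance, carries an approximate value of $\OPT$ through the estimates, and removes the weights afterwards. We work with unweighted graphs throughout and try every amount of padding, so that one instance has exactly the optimal value we want.

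\subsection{Related work}

\paragraph{Learning-augmented approximation algorithms.}
The closest work is \citet{AEPV}, and we know of no other proof of its theorems. Besides the statements and algorithms, we keep two of its ideas: charging each false positive to one connection between terminals, and building hard instances from fully predicted, unpredicted, and correctly predicted parts. Later work treats makespan scheduling \citep{BBM} and the Travelling Salesperson Problem \citep{EGPV}. Lemma~4.4 of the latter also analyzes zeroed weights by splitting the output along the prediction.

\paragraph{Classic techniques.}
Decomposing a weight function and adding up the guarantees for its parts is the local ratio idea of \citet{BE}. The MST heuristic and its analysis by doubling a tree are classic \citep{KMB}. Deleting edges of a tree and reconnecting it from another tree is a standard exchange argument; see \citet[Lemma~2.3]{LZZZ} for a recent use with terminal spanning trees. We include these arguments in full. We quote only the running time from \citet{Mehlhorn} and, for the lower bounds, the hardness result of \citet{KR}. The original paper relies on both as well.

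\section{Minimization problems}
\label{sec:min}

We begin with the main theorem, in which every predicted item is discounted by its entire weight.

\begin{theorem}[{\citealp[Theorem~2]{AEPV}}]
\label{thm:min}
Suppose that a minimization selection problem has a $\rho$-approximation algorithm $A$ with running time $t(n)$. Given any prediction $\Xhat$, one can find in time $O(t(n))$ a set $X\in\Xc$ such that
\[
w(X)\leqslant w(X')+\eta^++(\rho-1)\eta^-
\]
for every $X'\in\Xc$, where $(\eta^+,\eta^-)$ is the error relative to $X'$.
\end{theorem}

An optimal $X'$ gives the approximation ratio $1+(\eta^++(\rho-1)\eta^-)/\OPT$.

\begin{proof}
Let $d$ equal $w$ on $\Xhat$ and $0$ elsewhere, and let $X$ be the output of $A$ on the weights $u=w-d$. Since $u(X)\leqslant\rho\,u(X')$ and $d\geqslant0$,
\begin{equation}
\label{eq:key}
w(X)-w(X')=\bigl(u(X)-u(X')\bigr)+\bigl(d(X)-d(X')\bigr)
\leqslant(\rho-1)\,u(X')+d(X\setminus X').
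\end{equation}
By definition, $u(X')=\eta^-$ and $d(X\setminus X')\leqslant\eta^+$.
\end{proof}

Note that \eqref{eq:key} holds for \emph{every} decomposition $w=u+d$ with $d\geqslant0$ and $u(X)\leqslant\rho\,u(X')$. We use it with a partial discount in Section~\ref{sec:steiner}.

\section{Maximization problems}
\label{sec:max}

The \emph{complementary problem} of a maximization selection problem is to minimize the weight over the family $\{[n]\setminus Z: Z\in\Xc\}$. Because Theorem~\ref{thm:min} bounds a difference of weights, it transfers directly.

\begin{theorem}[{\citealp[Theorem~4]{AEPV}}]
\label{thm:max}
Consider a maximization selection problem whose complementary problem has a $\rho$-approximation algorithm with running time $t(n)$. Given any prediction $\Xhat$, one can find in time $O(t(n))$ a set $X\in\Xc$ such that
\[
w(X)\geqslant w(X')-(\rho-1)\eta^+-\eta^-
\]
for every $X'\in\Xc$, where $(\eta^+,\eta^-)$ is the error relative to $X'$.
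\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:min} to the complementary problem with prediction $[n]\setminus\Xhat$, and let $X$ be the complement of its output $Y$. Relative to $Y'=[n]\setminus X'$, this prediction has error $(\eta^-,\eta^+)$. Hence
$w(X')-w(X)=w(Y)-w(Y')\leqslant\eta^-+(\rho-1)\eta^+$.
\end{proof}

\section{Refined bounds for Steiner Tree}
\label{sec:steiner}

Let $G=(V,E)$ be a connected graph with edge weights $w\geqslant0$ and a set $T$ of $k\geqslant1$ terminals. We call any edge set that connects the terminals a \emph{Steiner tree}; removing its cycles cannot increase its weight. A \emph{connection} is an edge of the complete graph on $T$. Its cost $c(e)$ is the distance in $G$ between its endpoints. Let $\MST$ be a minimum spanning tree on $T$ for these costs.

Given a prediction $\Xhat\subseteq E$ and a parameter $\alpha\geqslant1$, the refined algorithm of \citet{AEPV} runs the MST heuristic on partially discounted weights:
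\begin{enumerate}
\item Set $w_\alpha=w/\alpha$ on $\Xhat$ and $w_\alpha=w$ elsewhere. Let $c_\alpha$ denote the costs of connections under $w_\alpha$, so that $c_\alpha\leqslant c$.
\item Find a minimum spanning tree $\MST_\alpha$ on $T$ for the costs $c_\alpha$.
\item For each $e\in\MST_\alpha$, take a $w_\alpha$-shortest path $p(e)$ between its endpoints. Return the union $X$ of these paths.
\end{enumerate}

\begin{proposition}[\citealp{Mehlhorn}]
\label{prop:time}
The MST heuristic, that is, Steps~2 and~3, can be implemented in time $O(|E|+|V|\log|V|)$.
\end{proposition}

\subsection{Analysis}

\begin{theorem}
\label{thm:steiner}
Let $X'$ be any Steiner tree, let $(\eta^+,\eta^-)$ be the error relative to $X'$, and let $S$ consist of the $\min\{k-1,|\Xhat\setminus X'|\}$ most expensive connections of $\MST$. The output $X$ is a Steiner tree of weight at most
\[
B(\alpha):=\Bigl(1+\frac1\alpha\Bigr)w(X')+\Bigl(1-\frac1\alpha\Bigr)\eta^-
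+\min\Bigl\{\Bigl(1-\frac1\alpha\Bigr)\eta^+,\ (\alpha-1)\,c(S)\Bigr\}.
\]
\end{theorem}

Replacing $(1-1/\alpha)\eta^+$ by $\eta^+$ gives Theorem~7 of \citet{AEPV}.

\begin{proof}
The paths $p(e)$ connect $T$, so $X$ is a Steiner tree. Walk around $X'$, using each edge at most twice, and list the terminals in order of first visit. This gives a spanning path on $T$, so
$w_\alpha(X)\leqslant c_\alpha(\MST_\alpha)\leqslant2w_\alpha(X')$.

We can therefore apply \eqref{eq:key} with $u=w_\alpha$ and $\rho=2$. Writing $F=(X\cap\Xhat)\setminus X'$ for the selected false positives, we get
\[
w(X)\leqslant w(X')+w_\alpha(X')+(1-1/\alpha)\,w(F).
\]
Here $w_\alpha(X')=w(X')/\alpha+(1-1/\alpha)\eta^-$ and $w(F)\leqslant\eta^+$. As $w(F)=\alpha\,w_\alpha(F)$, it remains to show that $w_\alpha(F)\leqslant c(S)$.

For each edge of $F$, pick one connection of $\MST_\alpha$ whose path contains it. The set $D$ of picked connections has size at most $\min\{k-1,|F|\}\leqslant|S|$. Deleting $D$ splits $\MST_\alpha$ into $|D|+1$ components. Since $\MST$ spans $T$, some set $R\subseteq\MST$ of $|D|$ connections joins them into a spanning tree again. Under $c_\alpha$, this tree is no cheaper than $\MST_\alpha$. Thus
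\[
w_\alpha(F)\leqslant c_\alpha(D)\leqslant c_\alpha(R)\leqslant c(R)\leqslant c(S).\qedhere
\]
\end{proof}

\subsection{Approximating the best alpha}

Since $B$ depends on the unknown $X'$, one tries a geometric sequence of parameters.

\begin{theorem}[{cf.\ \citealp[Theorem~10]{AEPV}}]
Fix $\epsilon>0$ and run the algorithm with the parameters $(1+\epsilon)^i$ for $i=0,\dots,\lceil\log_{1+\epsilon}(1/\epsilon)\rceil$. This takes near-linear time, and the lightest output has weight at most $(1+\epsilon)B(\alpha)$ for every $X'$ and every $\alpha\geqslant1$.
\end{theorem}

\begin{proof}
The running time follows from Proposition~\ref{prop:time}. Let $\beta$ be the largest parameter tried that is at most $\alpha$. Either $\alpha<(1+\epsilon)\beta$ or $\beta\geqslant1/\epsilon$, and both imply $1/\beta\leqslant1/\alpha+\epsilon$. All terms of $B$ except the first are non-decreasing in the parameter, so
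$B(\beta)\leqslant B(\alpha)+\epsilon\,w(X')\leqslant(1+\epsilon)B(\alpha)$.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

\subsection{Preliminaries}

Like \citet{AEPV}, we start from a consequence of the Unique Games Conjecture (UGC). A proof of the conjecture has been announced \citep{UGT}; we keep it as a hypothesis, as in the original statements.

\begin{proposition}[\citealp{KR}]
\label{prop:KR}
Assume UGC and fix $\delta\in(0,1/4)$. It is NP-hard to tell $n$-vertex graphs with independence number at least $(1/2-\delta)n$ (YES) from those with independence number below $\delta n$ (NO).
\end{proposition}

\subsection{Lower bound for minimization and maximization}

Vertex Cover has a $2$-approximation algorithm and is the complementary problem of Independent Set. For both problems, Theorems~\ref{thm:min} and~\ref{thm:max} thus give a solution within $\eta^++\eta^-$ of the optimum. This dependence on the error is the best possible.

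\begin{theorem}[{\citealp[Theorems~13 and~14]{AEPV}}]
Assume UGC and $\mathrm{P}\neq\mathrm{NP}$, and let $f$ be non-decreasing in both arguments. Let $A$ be a polynomial-time algorithm with predictions for unweighted Minimum Vertex Cover or for unweighted Maximum Independent Set. Suppose that the size of its output always differs from $\OPT$ by at most
\[
f\bigl(\eta^+/\OPT,\ \eta^-/\OPT\bigr)\cdot\OPT,
\]
where the error is relative to an optimal solution. Then $f(x,y)\geqslant x+y$ whenever $x,y\geqslant0$ and $x+y\leqslant1$.
\end{theorem}

\begin{proof}
Suppose that $f(x,y)<x+y$. Fix a large integer $q$ and a small $\delta\in(0,1/6)$ such that $i=\lfloor qx\rfloor$ and $j=\lfloor qy\rfloor$ satisfy
\begin{equation}
\label{eq:gap}
(1-6\delta)(i+j)>q\,f(x,y).
\end{equation}
A \emph{pad} is a three-vertex path for Vertex Cover, and a single vertex for Independent Set. It has a unique optimal solution, of size $1$.

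Given an $n$-vertex graph $G$, let $H_m$ be the disjoint union of $i+j$ copies of $G$ and $m$ pads. Predict all vertices of the first $i$ copies, no vertex of the other $j$ copies, and the optimal solution of each pad. For each $m=0,\dots,qn$, run $A$ on $H_m$ to obtain an independent set $I_m$: the output itself, or its complement in the case of Vertex Cover. Accept if some $I_m$ contains at least $\delta n$ vertices of one copy of $G$. This takes polynomial time and rejects every NO instance. We show that it accepts every YES instance, contradicting Proposition~\ref{prop:KR}.

Let $G$ have independence number $a\geqslant(1/2-\delta)n$, and put $h=\max\{a,n-a\}$. An optimal solution of $G$ and its complement both have at most $h$ vertices. As $i+j\leqslant q$, some $m\in\{0,\dots,qn\}$ makes the optimum of $H_m$ exactly $\OPT=qh$. For this $m$ and any optimal solution of $H_m$,
\[
\eta^+\leqslant ih\leqslant x\cdot\OPT
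\qquad\text{and}\qquad
\eta^-\leqslant jh\leqslant y\cdot\OPT.
\]
Hence, for either problem, $|I_m|$ falls short of the independence number of $H_m$ by at most $f(x,y)\,qh$. If $G$ were rejected, each of the $i+j$ copies would contribute at least
\[
a-\delta n\geqslant h-3\delta n\geqslant(1-6\delta)h
\]
to this shortfall, since $n/2\leqslant h\leqslant a+2\delta n$. The pads contribute a non-negative amount, so this contradicts \eqref{eq:gap}.
\end{proof}

\section{Discussion}

The black-box guarantees and the refined Steiner Tree guarantee all come from inequality~\eqref{eq:key}. The refinement needs only one further property of the MST heuristic: any $s$ edges of its output have discounted weight at most the cost of the $\min\{s,k-1\}$ most expensive connections of $\MST$. An analogous bound for another problem could be inserted into \eqref{eq:key} in the same way. This suggests a route to further problem-specific refinements, which \citet{AEPV} left as an open direction.

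\end{document}
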